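\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear functional equations in Laurent series]{Linear functional equations in Laurent series are decidable in one Mahler base and undecidable in two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B25 (primary), 03C60, 03D35, 12H10, 39A13 (secondary)}

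\begin{document}

\begin{abstract}
Let $b\geq 2$ be an integer. Consider $\Qb((x))$ as a module over the ring generated by the rational functions, the derivation $d/dx$, the Mahler operator $f(x)\mapsto f(x^b)$ and the dilations $f(x)\mapsto f(qx)$ with $q$ real algebraic. We prove that its first-order theory is decidable. If all algebraic dilations are allowed, the theory is Turing equivalent to the Skolem problem. In contrast, over any field of constants, no algorithm decides the solvability of linear Mahler systems in two multiplicatively independent bases.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to decide whether a system of functional equations has a formal solution. For algebraic ordinary differential equations, Denef and Lipshitz gave an algorithm which tests the existence of a power series solution, but there is no such algorithm once inequations are allowed (see \cite{DL}). One can hope for more when the equations are linear. The standard linear equations in a Laurent series are built from the operators
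$$\theta f=x\frac{df}{dx},\qquad \delta_qf=f(qx),\qquad \sigma_bf=f(x^b).$$

Each of the three kinds has its own algorithms. For differential and $q$-difference systems see \cite{abramov} and \cite{BCLSS}. For Mahler equations in one base, Chyzak, Dreyfus, Dumas and Mezzarobba compute the series solutions \cite{CDDM}, Faverjon and Roques the Hahn series solutions \cite{FR}, and Faverjon and Poulet a full basis of solutions \cite{FP}. In two multiplicatively independent bases, Adamczewski and Bell \cite{AB} proved that a series satisfying a Mahler equation in each base is rational, and Sch\"afke and Singer \cite{SS} described the consistent pairs of square systems.

Arbitrary quantifiers have been studied in the model theory of valued modules. B\'elair and Point eliminate quantifiers under divisibility hypotheses (\cite{BP1}, \cite{BP2}), which fail for $\sigma_b$ on Laurent series. On $\mathbb{F}_p((x))$ the operator $\sigma_p$ is the Frobenius map. In this case Rohwer \cite{rohwer} proved model completeness and Onay \cite{onay} proved decidability, even with algebraic functions as coefficients.

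To our knowledge, two questions were left open. Is there a decision procedure for linear systems which mix the three kinds of operators and may be underdetermined, and for the first-order statements about them? And is there one when several Mahler bases occur? We answer both. For general complex dilations our answer to the first question is an equivalence with the \emph{Skolem problem}, which asks for an algorithm testing whether a linear recurrence sequence of algebraic numbers has a zero (see \cite{OW}). We do not solve that problem.

\subsection*{Main results}
For a field $k$ and a family $\Sigma$ of operators, let $M(k,\Sigma)$ be the $k(x)$-vector space $k((x))$ with the constant $1$, a predicate for $\OO=k[[x]]$ and a function symbol for each member of $\Sigma$.

\begin{theorem}\label{thm:A}
Let $b\geq2$ be an integer.
\begin{enumerate}[1.]
\item For every computable field $k$, the theory of $M(k,\{\sigma_b\})$ is decidable.
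\item Let $Q$ be the set of non-zero real algebraic numbers, or any one-element subset of $\Qb^\times$. Then the theory of $M(\Qb,\{\sigma_b,\theta\}\cup\{\delta_q: q\in Q\})$ is decidable.
\item For $Q=\Qb^\times$, this theory is Turing equivalent to the Skolem problem.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $k$ be any field and let $a,b\geq2$ be multiplicatively independent integers. No algorithm decides, given matrices $A_0,A_1,A_2$ and a vector $g$ over $\Z[x]$, whether
\begin{equation}\label{eq:two}
A_0(x)y(x)+A_1(x)y(x^a)+A_2(x)y(x^b)=g(x)
\end{equation}
has a solution with entries in $k((x))$. The same holds for $k[[x]]$.
\end{theorem}

Thus, for a computable field $k$ and a finite set $B$ of bases, $M(k,\{\sigma_b:b\in B\})$ is decidable if and only if the members of $B$ are powers of a single integer. This parallels Villemaire's theorem on B\"uchi arithmetic in two bases \cite{vil}. In particular $\mathbb{F}_p((x))$ becomes undecidable as a module when one substitution $x\mapsto x^a$, with $a\geq 2$ not a power of $p$, is added to the additive polynomials.

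\subsection*{An example and the method}
By the Baur--Monk theorem, we have to compute $\dim_kV/W$ for subspaces $W\subseteq V$ defined by positive primitive formulas. Take $b=2$ and
$$V=k((x)),\qquad W=(1-\sigma_2)V+x\,\sigma_2V .$$
The series $\sum_j\sigma_2^j$ inverts $1-\sigma_2$ on $x\OO$, so $V$ and $W$ agree near $0$. To understand the series with large poles, pair two series by the constant term of their product. The orthogonal $W^\perp$ consists of the $g=\sum g_nx^n$ with $g_{2n}=g_n$ and $g_{2n+1}=0$ for all $n$, so $W^\perp=k$. In particular $W^\perp$ agrees with $V^\perp=0$ near $0$. It follows that $V=W+\OO$, and only the constant coefficient remains to be examined. We find $\dim V/W=1$.

The division of an index into a part near $0$, a part at infinity and a finite part is used in \cite{rohwer} and \cite{onay}. There the part at infinity is treated through normal forms of additive polynomials. We treat it by duality, as in the example: the orthogonal of a positive primitive subspace is again positive primitive, so a single elimination procedure near $0$ serves for both ends. This procedure works over non-commutative coefficients, which is what allows $\theta$ and the $\delta_q$.

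Section 2 introduces the rings of operators. Section 3 contains the elimination near $0$ and Section 4 the duality. Theorem \ref{thm:A} is proved in Section 5, together with a consequence for convergent series. Theorem \ref{thm:B} is proved in Section 6.

\section{Preliminaries}

Until the end of Section 5 we fix $b\geq 2$ and a computable field $k$, and we write $\sigma=\sigma_b$ and $F=k((x))$. Let $v$ be the $x$-adic valuation, extended to vectors by taking the minimum. For $\gamma\in\Z$ put $P_\gamma=x^\gamma\OO$. Topological terms refer to $v$. The operators $\lambda_0,\dots,\lambda_{b-1}$ are defined by the unique decomposition
\begin{equation}\label{eq:lambda}
f=\sum_{i<b}x^i\sigma(\lambda_if).
\end{equation}

\subsection{Operators}

\begin{defn}
An \emph{algebra of weights} is a $k$-algebra $\UU$ of functions $\Z\to k$ such that
\begin{enumerate}[1.]
\item $\UU$ is stable under the substitutions $u(n)\mapsto u(cn+d)$, for integers $c\neq0$ and $d$;
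\item for each non-zero $u\in\UU$ there is $N$ such that $u(n)\neq0$ for all $n\geq N$.
\end{enumerate}
We call $N$ a \emph{zero bound} for $u$. We say that $\UU$ is \emph{effective} if it is a computable algebra in which values, substitutions and zero bounds can be computed.
\end{defn}

The simplest example is $\UU=k$. We fix an effective algebra of weights $\UU$. By the second condition it is a domain. Each $u\in\UU$ acts on $F$ by
$$[u]\sum_n f_nx^n=\sum_n u(n)f_nx^n.$$
For instance $\theta=[n]$ and $\delta_q=[q^n]$, if these functions lie in $\UU$.

Let $D$ be the ring of finite sums $\sum_{j\in\Z}x^j[u_j]$. Since $[u(n)]x=x[u(n+1)]$, it is a skew Laurent polynomial ring over $\UU$, hence a left and right Ore domain. It embeds in the division ring $\DD$ of skew Laurent series over the fraction field of $\UU$. We also write $v$ for the $x$-adic valuation of $\DD$ and of matrices over $\DD$. For a matrix $A$ over $D$ we have $v(Af)\geq v(A)+v(f)$.

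Rank and invertibility of matrices over $D$ are always meant over $\DD$. If the rows of such a matrix are left linearly dependent over $\DD$, then they are so over the Ore quotient of $D$, and hence over $D$.

Let $R$ be the algebra of operators generated by $D$, $\sigma$ and the $\lambda_i$. Its elements are given to our algorithms as expressions in these generators.

\begin{remark}\label{rem:basic}
\leavevmode
\begin{enumerate}[1.]
\item We have $\lambda_iD\sigma\subseteq D$. Indeed $\lambda_ix^j[u]\sigma$ equals $x^{(j-i)/b}[u(bn)]$ if $j\equiv i \pmod b$, and $0$ otherwise.
\item Given $E\in R$ and $\delta$, one can compute $\gamma$ with $EP_\gamma\subseteq P_\delta$. This is clear for each generator.
\end{enumerate}
\end{remark}

We say that a property holds for \emph{small} vectors if it holds for all vectors of valuation at least some integer which can be computed from the data.

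\subsection{Positive primitive subspaces}
A \emph{pencil} is an operator $L=A+B\sigma:F^n\to F^m$, where $A$ and $B$ are matrices over $D$. We call $A$ its \emph{constant part}. A \emph{p.p. subspace} is the image of the kernel of a pencil under a coordinate projection.

The graph of each generator of $R$ is a p.p. subspace; for the $\lambda_i$ use \eqref{eq:lambda}. By introducing an unknown for every subterm, any finite system of linear equations over $R$ is turned effectively into a pencil. So the p.p. subspaces are exactly the sets defined by positive primitive formulas, that is, by existentially quantified systems of homogeneous linear equations over $R$. They are effectively closed under intersections, and under images and preimages by matrices over $R$.

The next lemma is the Mahler version of a formula in \cite[Section 5]{onay}.

\begin{lemma}\label{lem:O}
We have $f\in\OO$ if and only if $x\sigma f\in(1-\sigma)F$. Hence every $P_\gamma$ is a p.p. subspace.
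\end{lemma}
\begin{proof}
If $f\in\OO$, then $\sum_{j\geq0}\sigma^j(x\sigma f)$ converges and is a preimage of $x\sigma f$. If $v(f)<0$, then $v(x\sigma f)=bv(f)+1$ is negative and not divisible by $b$. But if $v(z-\sigma z)$ is negative, then it equals $bv(z)$.
\end{proof}

\subsection{The Baur--Monk theorem}
Let $S$ be a ring. An \emph{invariant sentence} in the language of $S$-modules says that $\varphi\wedge\psi$ has index at least $m$ in $\varphi$, where $\varphi,\psi$ are positive primitive formulas in one variable.

\begin{theorem}[Baur--Monk, see {\cite[Chapter 2]{prest}}]\label{thm:BM}
Modulo the theory of $S$-modules, every formula is equivalent to a Boolean combination of positive primitive formulas and invariant sentences.
\end{theorem}

We apply it to the free $k$-algebra $S$ on the symbols $x$, $x^{-1}$, $\sigma$ and $[u]$ $(u\in\UU)$. This is a computable ring, and $F$ is an $S$-module.

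\section{Elimination near $0$}

We begin with a form of Hensel's lemma. The normalization of the leading matrix in its proof has the same purpose as Abramov's EG-eliminations \cite{abramov}.

\begin{lemma}\label{lem:hensel}
Let $L=A+B\sigma$ be an $r\times r$ pencil with $A$ invertible. Then $L$ is injective on small vectors. Moreover, given $\delta$, one can compute $\gamma$ such that $P_\gamma^r\subseteq L(P_\delta^r)$.
\end{lemma}
\begin{proof}
Truncate the entries of $A^{-1}$ to obtain a matrix $U_0$ of skew Laurent polynomials with $v(U_0-A^{-1})>-v(A)$. Choose a non-zero $u\in\UU$ which clears denominators on both sides, so that $U=[u]U_0$ and $U'=U_0[u]$ are matrices over $D$. Then
\begin{equation}\label{eq:cert}
v(UA-[u]I)>0,\qquad v(AU'-[u]I)>0.
\end{equation}
Since a triple $(u,U,U')$ with $u\neq0$ satisfying \eqref{eq:cert} exists, we can find one by searching.

Write $UL=[u]I+T$ and $LU'=[u]I+T'$. By \eqref{eq:cert} and the equality $v(\sigma y)=bv(y)$, we can compute $N$ such that $T$ and $T'$ map $P^r_\gamma$ into $P^r_{\gamma+1}$ for every $\gamma\geq N$. Enlarge $N$ so that it is a zero bound for $u$. For $\gamma\geq N$, the operator $[u]$ is then a valuation preserving bijection of $P_\gamma$. By the geometric series, $UL$ and $LU'$ are bijections of $P_\gamma^r$. The first fact shows that $L$ is injective on $P_N^r$. The second gives $P_\gamma^r\subseteq L(P^r_{\gamma+v(U')})$.
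\end{proof}

Call a pencil \emph{reduced} if the rows of its constant part are linearly independent. We allow a pencil to have no rows. The device of splitting an equation by the $\lambda_i$, used in the next proof, is found in \cite{DDP}, \cite{onay} and \cite{CDDM}.

\begin{lemma}\label{lem:reduce}
Given a pencil $L$, one can compute a reduced pencil $L'$ and matrices $G,E$ over $R$ with the following properties.
\begin{enumerate}[1.]
\item If $Ly=f$, then $L'y=Gf$ and $Ef=0$.
\item The converse holds for small $y$ and $f$.
\item The row space over $\DD$ of the constant part of $L'$ contains that of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $L'=L$, $G=I$ and $E$ empty. We modify these data, keeping 1--3. Write $L'=A+B\sigma$, with rows $A_i$ and $B_i$. We search at the same time for a non-trivial relation $\sum_id_iA_i=0$ over $D$, and for a square submatrix of $A$ using all rows, together with a triple as in \eqref{eq:cert} for it. Exactly one search succeeds, since \eqref{eq:cert} implies invertibility. If it is the second one, we stop.

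Otherwise choose $i$ with $d_i\neq0$, and with $B_i\neq0$ if this is possible. Let $e_j$ be the $j$-th coordinate of $L'y-Gf$. Replace the equation $e_i=0$ by $\sum_jd_je_j=0$. The new system follows from the old one. Conversely it implies $d_ie_i=0$. For small $y$ and $f$ this gives $e_i=0$, by Remark \ref{rem:basic} and Lemma \ref{lem:hensel} applied to $d_i$. The row $A_i$ lies in the span of the other rows, so the row space is unchanged.

The new equation has the form $C\sigma y=Hf$, with $C$ a row over $D$ and $H$ a row over $R$. If $B_i=0$, then $C=0$ by the choice of $i$. We remove the equation and append $H$ to $E$. If $B_i\neq0$, we replace the equation by the equivalent system
$$(\lambda_jC\sigma)\,y=\lambda_jHf\qquad(j<b).$$
By Remark \ref{rem:basic} the left-hand sides are given by rows over $D$, so these equations have no $\sigma$-part.

In both cases the pair (number of non-zero rows of $B$, number of rows of $L'$) decreases in the lexicographic order. So the procedure terminates.
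\end{proof}

\begin{prop}\label{prop:image}
Given a pencil $L:F^n\to F^m$, one can compute a matrix $E$ over $R$ such that $EL=0$ and the following holds. For every $\delta$ one can compute $\gamma$ with
$$\ker E\cap P_\gamma^m\subseteq L(P_\delta^n).$$
\end{prop}
\begin{proof}
Take $L',G,E$ from Lemma \ref{lem:reduce}. Property 1 gives $EL=0$. Choose a set $J$ of columns on which the constant part of $L'$ is square and invertible. If $v(f)$ exceeds a computable bound, then Lemma \ref{lem:hensel} gives a solution $y$ of $L'y=Gf$ which is supported on $J$, lies in $P_\delta^n$, and is small enough for property 2. If also $Ef=0$, then $Ly=f$.
\end{proof}

\begin{corr}\label{cor:closed}
Let $V=\pi(\ker L)$ be a p.p. subspace, where $\pi$ is a coordinate projection.
\begin{enumerate}[1.]
\item One can compute a matrix $E_V$ over $R$ which vanishes on $V$, such that every small vector of $\ker E_V$ lies in $V$.
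\item Given $\delta$, one can compute $\gamma$ such that every $f\in V$ with $v(f)\geq\gamma$ lifts to an element of $\ker L$ of valuation at least $\delta$.
\item $V$ is closed.
\end{enumerate}
\end{corr}
\begin{proof}
Write $L(f,y)=L_1f+L_2y$, where $\pi(f,y)=f$. Apply Proposition \ref{prop:image} to $L_2$ and put $E_V=EL_1$. This gives 1 and 2. By 1, the subgroup $V$ meets some open subgroup in a closed set, so it is closed.
\end{proof}

We can now compare two p.p. subspaces near $0$.

\begin{prop}\label{prop:compare}
Given p.p. subspaces $W\subseteq V\subseteq F^n$, one can decide whether $W$ is open in $V$. If it is, one can compute $\delta$ with $V\cap P_\delta^n\subseteq W$. If it is not, then $\dim_kV/W=\infty$.
\end{prop}
\begin{proof}
Suppose first that $V/W$ has finite dimension. The images of the spaces $V\cap P^n_\gamma$ in $V/W$ are then all equal from some $\delta$ on. So $V\cap P^n_\delta\subseteq W+P^n_\gamma$ for every $\gamma$. As $W$ is closed, it contains $V\cap P_\delta^n$. This proves the last assertion.

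Write $V=\pi(\ker L)$. By Corollary \ref{cor:closed}, $W$ is open in $V$ if and only if $E_W\pi$ vanishes on a neighbourhood of $0$ in $\ker L$, and from such a neighbourhood one computes $\delta$. Introduce new unknowns for all subterms of $E_W\pi y$, including all $b$ components in \eqref{eq:lambda} whenever some $\lambda_i$ is applied. Add their defining equations to $L$. These unknowns are values of operators of $R$ at $y$, so Remark \ref{rem:basic} controls their valuations. It now suffices to decide, with a computable bound, whether certain given coordinates vanish on all solutions near $0$ of a pencil equation $Ly=0$.

Apply Lemma \ref{lem:reduce} with $f=0$ to get a reduced pencil $L'$. Append to $L'$ the equations saying that the given coordinates vanish, and reduce again to get $L''$. Every small solution of $L''$ solves $L'$. We must decide whether the converse holds near $0$.

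Let $A',A''$ be the constant parts. By property 3, $A'$ is a left multiple of $A''$ over $\DD$. So columns which are independent for $A'$ are independent for $A''$. Hence we can find sets of columns $J'\subseteq J''$ on which $A'$ and $A''$, respectively, are square and invertible.

\emph{Case 1: $J'=J''$.} Let $y$ be a small solution of $L'$. By Lemma \ref{lem:hensel} for $L''$, there is a small solution $\tilde y$ of $L''$ which agrees with $y$ outside $J'$. It also solves $L'$. The difference $y-\tilde y$ is small, supported on $J'$ and killed by $L'$. So $y=\tilde y$ by Lemma \ref{lem:hensel}. The converse holds, and all bounds are computable.

\emph{Case 2: there is $j\in J''\setminus J'$.} Put $y_j=x^\gamma$ and set the other coordinates outside $J'$ equal to $0$. For large $\gamma$, Lemma \ref{lem:hensel} completes these data to a solution $y$ of $L'$, with $v(y)\to\infty$ as $\gamma\to\infty$. This $y$ is non-zero and supported on $J''$. By the injectivity in Lemma \ref{lem:hensel}, $L''y\neq0$ for large $\gamma$. So the converse fails in every neighbourhood of $0$.
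\end{proof}

\section{Orthogonal complements}

For $f,g\in F^n$ let $\langle f,g\rangle\in k$ be the constant term of $\sum_if_ig_i$. This form is symmetric and non-degenerate, and $(P_\gamma^n)^\perp=P_{1-\gamma}^n$. The monomials $x^j$ with $j<\gamma$ give a basis of $F/P_\gamma$. Therefore every $k$-linear form on $F^n$ which vanishes on $P_\gamma^n$ equals $\langle\cdot,g\rangle$ for some $g\in P^n_{1-\gamma}$. It follows that
\begin{equation}\label{eq:biperp}
V^{\perp\perp}=V\quad\text{for every closed subspace }V\subseteq F^n.
\end{equation}
Indeed, if $f\notin V$, then $f\notin V+P_\gamma^n$ for some $\gamma$, and some linear form vanishes on $V+P^n_\gamma$ but not at $f$.

The adjoints of our operators are
$$x^*=x,\qquad [u(n)]^*=[u(-n)],\qquad \sigma^*=\lambda_0 .$$
So the adjoint $L^*$ of a pencil is a matrix over $R$. The next lemma is a concrete form of the duality of positive primitive formulas (see \cite[Chapter 8]{prest}). Its content is that no closure has to be taken.

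\begin{lemma}\label{lem:perp}
If $V$ is a p.p. subspace, then so is $V^\perp$, and a definition of it can be computed.
\end{lemma}
\begin{proof}
Write $V=\pi(\ker L)$, where $\pi$ projects to the first $n$ coordinates. We have $\ker L=(\im L^*)^\perp$. The space $\im L^*$ is p.p., so it is closed by Corollary \ref{cor:closed}. By \eqref{eq:biperp}, $(\ker L)^\perp=\im L^*$. Hence $V^\perp=\{g:(g,0)\in\im L^*\}$.
\end{proof}

For $\gamma\leq\delta$, let $V[\gamma,\delta]$ be the image of $V\cap P_\gamma^n$ in the finite-dimensional space $P_\gamma^n/P_\delta^n$.

\begin{lemma}\label{lem:window}
Given a p.p. subspace $V$ and $\gamma\leq\delta$, one can compute a basis of $V[\gamma,\delta]$.
\end{lemma}
\begin{proof}
We first enumerate the elements of $V[\gamma,\delta]$. By Lemma \ref{lem:O} we can write $V\cap P_\gamma^n=\pi(\ker L)$. By Proposition \ref{prop:image}, compute $\delta'$ such that every element of $\im L$ of valuation at least $\delta'$ has a preimage of valuation at least $\delta$. Then $V[\gamma,\delta]$ is the set of classes of the $\pi(y)$, where $y$ runs over the vectors of Laurent polynomials with $v(Ly)\geq\delta'$. Indeed, such a $y$ can be corrected to an element of $\ker L$ without changing it modulo $P_\delta$. Conversely, every long enough truncation of an element of $\ker L$ is such a $y$.

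By Lemma \ref{lem:perp} we can also enumerate $V^\perp[1-\delta,1-\gamma]$. The form $\langle\cdot,\cdot\rangle$ induces a perfect pairing
$$P_\gamma^n/P_\delta^n\ \times\ P_{1-\delta}^n/P_{1-\gamma}^n\longrightarrow k,$$
and our two subspaces are orthogonal for it. A linear form on $P_\gamma^n$ which kills $P_\delta^n$ and $V\cap P_\gamma^n$ extends to $V+P_\gamma^n$ by $0$ on $V$, and then to $F^n$. The extension is given by an element of $V^\perp\cap P_{1-\delta}^n$. So $V^\perp[1-\delta,1-\gamma]$ is the whole annihilator of $V[\gamma,\delta]$.

Run both enumerations until the dimensions of the two spans add up to $n(\delta-\gamma)$. At that moment both subspaces have been found.
\end{proof}

\begin{theorem}\label{thm:dim}
Given p.p. subspaces $W\subseteq V\subseteq F^n$, one can compute $\dim_kV/W\in\mathbb{N}\cup\{\infty\}$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:compare} to the inclusions $W\subseteq V$ and $V^\perp\subseteq W^\perp$. The space $W^\perp/V^\perp$ embeds in the dual of $V/W$. So if one of the two inclusions is not open, then $\dim V/W=\infty$.

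Otherwise we obtain $\gamma\leq\delta$ with
$$V\cap P_\delta^n\subseteq W,\qquad (W+P_\gamma^n)^\perp=W^\perp\cap P_{1-\gamma}^n\subseteq V^\perp .$$
The subspace $W+P_\gamma^n$ is open, hence closed. So \eqref{eq:biperp} gives $V\subseteq W+P_\gamma^n$. Therefore
$$V/W\cong (V\cap P_\gamma^n)/(W\cap P_\gamma^n)\cong V[\gamma,\delta]/W[\gamma,\delta],$$
and Lemma \ref{lem:window} applies.
\end{proof}

Taking $W=0$, we can in particular compute the dimension of the solution space of any linear system over $R$.

\section{Decidability in one base}

\begin{theorem}\label{thm:general}
If $\UU$ is an effective algebra of weights, then $M(k,\{\sigma\}\cup\{[u]:u\in\UU\})$ has a decidable theory. For fixed $k$, the procedure is uniform in the algorithms given with $\UU$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:dim} we can decide which invariant sentences hold in the $S$-module $F$. By Theorem \ref{thm:BM}, the module axioms, the true invariant sentences and the negations of the false ones axiomatize a complete theory. This theory is therefore decidable.

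The predicate $\OO$ is definable by Lemma \ref{lem:O}. Multiplication by a rational function is definable by clearing its denominator. It remains to add the constant $1$. The equation $\sigma y=y$ defines $k$, and multiplication by an element of $k^\times$ is an automorphism of the module. So $\chi(1)$ is equivalent to $\forall y\,(\sigma y=y\wedge y\neq0\to\chi(y))$.
\end{proof}

Taking $\UU=k$ proves part 1 of Theorem \ref{thm:A}.

\subsection*{Dilations and the Skolem problem}
Let now $k=\Qb$. For a finitely generated subgroup $\Gamma\subseteq k^\times$, let $\UU(\Gamma)$ be the span of the functions $n^jq^n$ with $j\geq0$ and $q\in\Gamma$. These functions are linearly independent. So $\UU(\Gamma)$ is a computable algebra, with computable values and substitutions.

The Skolem--Mahler--Lech theorem (see \cite[Chapter 2]{EPSW}) implies the following. A non-zero exponential polynomial in characteristic $0$ has finitely many zeros in $\mathbb{N}$, provided that no quotient of two of its distinct bases is a root of unity. Hence $\UU(\Gamma)$ is an algebra of weights when $\Gamma$ is torsion-free.

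\begin{proof}[Proof of Theorem \ref{thm:A}, parts 2 and 3]
A sentence mentions finitely many dilations. Let $\Gamma$ be the group generated by their parameters. Compute the number $m$ of roots of unity in a number field containing $\Gamma$. Then $\Gamma'=\{q^m:q\in\Gamma\}$ is torsion-free.

Identify $F^m$ with $F$ through $(f_i)_{i<m}\mapsto\sum_ix^if_i(x^m)$. Multiplication by $x$ becomes $(f_i)\mapsto(xf_{m-1},f_0,\dots,f_{m-2})$. For $u\in\UU(\Gamma)$, the operator $[u]$ acts on the $i$-th coordinate by $[u(mn+i)]$, and $u(mn+i)\in\UU(\Gamma')$. If $bi=ms+r$ with $0\leq r<m$, then $\sigma$ sends $f$ in the $i$-th coordinate to $x^s\sigma f$ in the $r$-th. So the sentence translates effectively into one about $\sigma$ and the weights in $\UU(\Gamma')$. By Theorem \ref{thm:general}, we only need zero bounds in $\UU(\Gamma')$. Write a non-zero element as $u(n)=\sum_ip_i(n)q_i^n$, with distinct $q_i\in\Gamma'$ and non-zero polynomials $p_i$.

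In part 2 there is an absolute value which is injective on $\Gamma'$. For real parameters the usual one works. For a single parameter, either $\Gamma'$ is trivial, or its generator is not a root of unity and so has absolute value $\neq1$ at some place, by Kronecker's theorem. We may thus assume $|q_1|>|q_i|$ for all $i>1$. The product formula gives a computable $C$ such that $|p_i(n)|\leq(n+2)^C$ for all $i$ and $n\geq0$, and $|p_1(n)|\geq(n+2)^{-C}$ when $p_1(n)\neq0$. Beyond a computable bound the first term dominates, and $u(n)\neq0$. This proves part 2.

For part 3, assume an oracle for the Skolem problem. For $N=0,1,\dots$ ask whether the sequence $(u(n+N))_{n\geq0}$ has a zero. Since $u$ has finitely many zeros in $\mathbb{N}$, the answer is eventually negative, and this $N$ is a zero bound. So the theory is decidable relative to the oracle.

Conversely, after its first few terms, a linear recurrence sequence of algebraic numbers is an exponential polynomial $u$ which can be computed. The first terms can be tested directly. The operator $[u]$ is a polynomial in $\theta$ and dilations. Finally $u$ has a zero $n\geq N$ if and only if
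$$\exists y\ (y\in P_N\wedge y\neq0\wedge[u]y=0).\qedhere$$
\end{proof}

\begin{remark}\label{rem:constants}
Let $k'\supseteq k$ be any field, and keep the operators defined over $k$. The dimensions computed in Theorem \ref{thm:dim} are also the $k'$-dimensions for $k'((x))$. Indeed, the bounds and the case distinction of Section 3, and the definition of $V^\perp$, remain valid over $k'$. The two subspaces found in Lemma \ref{lem:window} have complementary dimensions, so they span the corresponding mutual annihilators over $k'$. In particular Theorem \ref{thm:A} holds for $\C((x))$, with operators having algebraic coefficients.
\end{remark}

\subsection*{Convergent series}

\begin{corr}
In the language of $M(\Qb,\{\sigma_b\})$, the space $F_0$ of convergent complex Laurent series is an elementary substructure of $\C((x))$. Its theory is therefore decidable.
\end{corr}
\begin{proof}
Here $\UU=\Qb$, and $F_0$ is stable under $R$. We recall why a formal solution of $y=g+H\sigma y$ converges when $g$ converges and $H$ is a matrix of rational functions. Write $y=y_0+x^Nz$, with $y_0$ a vector of Laurent polynomials and $z$ a vector of power series. Then $z=g'+H'\sigma z$, where $g'$ is a vector of convergent power series and $H'=x^{(b-1)N}H$. For large $N$ the matrix $H'$ vanishes at $0$, so $z=\sum_j(H'\sigma)^jg'$ converges on a small disc.

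Hence the preimages constructed in Proposition \ref{prop:image} converge when the right-hand side does. Suppose that $Ly=f$ with $f$ convergent and $y$ formal. Let $y_0$ be a long truncation of $y$, and apply this observation to $f-Ly_0$. We obtain convergent solutions arbitrarily close to $y$.

So for every positive primitive formula $\varphi$ in $n$ variables, $\varphi(F_0)=\varphi(\C((x)))\cap F_0^n$, and this space is dense in $\varphi(\C((x)))$. Since p.p. subspaces are closed, an inclusion between two of them is proper in $F_0$ if and only if it is proper in $\C((x))$. All indices are $1$ or infinite, so the two modules satisfy the same invariant sentences. Theorem \ref{thm:BM} shows that the inclusion is elementary. Decidability follows from Remark \ref{rem:constants}.
\end{proof}

\section{Undecidability in two bases}

We store the counters of a machine in the exponent of a monomial. The coding of counters by multiplication and divisibility is due to Minsky \cite{minsky} and Conway \cite{conway}. Berg and Meinardus \cite{BM} translated the Collatz map into functional equations for generating series. Since $a$ and $b$ may have the same prime factors, we first change bases.

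\begin{lemma}\label{lem:bases}
The subgroup of $\mathbb{Q}^\times$ generated by $a$ and $b$ contains multiplicatively independent integers $\alpha,\beta\geq2$ such that, for $i,j\in\Z$, the number $\alpha^i\beta^j$ is an integer if and only if $i,j\geq0$.
\end{lemma}
\begin{proof}
For primes $\ell\mid ab$, the vectors $(v_\ell(a),v_\ell(b))$ are non-zero and lie in the first quadrant. They are not all proportional, since $a$ and $b$ are independent. Let $p$ and $p'$ give the two extreme directions. On the group generated by $a$ and $b$, the forms $v_p$ and $v_{p'}$ are independent, and every $v_\ell$ is a non-negative combination of them. Choose $\alpha,\beta$ in this group with
$$v_p(\alpha)>0=v_{p'}(\alpha),\qquad v_{p'}(\beta)>0=v_p(\beta).$$
Both are integers, and the valuations at $p$ and $p'$ give the remaining assertions.
\end{proof}

A \emph{two-counter machine} has finitely many states, among them an initial state $s_0$ and a halting state $h$. Each state $s\neq h$ carries one instruction about one of the two counters, of one of the following forms:
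\begin{enumerate}[(i)]
\item increment the counter and go to $s'$;
\item if the counter is positive, decrement it and go to $s'$; otherwise go to $s''$.
\end{enumerate}
It is undecidable whether such a machine halts when started in $s_0$ with both counters zero \cite[Chapter 14]{minsky}. By placing two instructions of the form (ii) in front, we may assume that it halts whenever it is started in $s_0$ with some counter non-zero.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\alpha,\beta$ from Lemma \ref{lem:bases} and let $c\in\{\alpha,\beta\}$. Write $c=w/w'$, where $w$ and $w'$ are products of $a$'s and $b$'s. Then $z=\sigma_cy$ is equivalent to $\sigma_{w'}z=\sigma_wy$. Put $\Lambda_c\sum_ny(n)x^n=\sum_ny(cn)x^n$. Then $z=\Lambda_cy$ holds if and only if there are $z_1,\dots,z_{c-1}$ with
$$y=\sigma_cz+\sum_{0<i<c}x^i\sigma_cz_i .$$
So, using auxiliary unknowns, any linear system over $\Z[x]$ in the operators $\sigma_c$ and $\Lambda_c$ can be put effectively in the form \eqref{eq:two}.

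Given a machine, take an unknown $Y_s=\sum_ny_s(n)x^n$ for each state $s$. Let $c=\alpha$ or $c=\beta$ according as the instruction at $s$ concerns the first or the second counter. Consider the system
\begin{equation}\label{eq:machine}
\begin{aligned}
Y_s&=\Lambda_cY_{s'}&&\text{for each instruction (i)},\\
Y_s&=\sigma_cY_{s'}+(1-\sigma_c\Lambda_c)Y_{s''}&&\text{for each instruction (ii)},\\
Y_h&=0,\qquad Y_{s_0}=x .
\end{aligned}
\end{equation}
The first line says that $y_s(n)=y_{s'}(cn)$ for all $n\in\Z$. The second says that $y_s(n)=y_{s'}(n/c)$ if $c\mid n$, and $y_s(n)=y_{s''}(n)$ otherwise.

Attach to the configuration $(s,i,j)$ the coefficient $y_s(\alpha^i\beta^j)$. By Lemma \ref{lem:bases}, $c$ divides $\alpha^i\beta^j$ exactly when the corresponding counter is positive. So in any solution of \eqref{eq:machine} in $k((x))$, this coefficient is constant along every run. It is $1$ at $(s_0,0,0)$ and $0$ at every halting configuration. Hence, if there is a solution, the machine does not halt from $(s_0,0,0)$.

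Conversely, assume that it does not halt. Let $\mathcal N=\{\alpha^i\beta^j:i,j\geq0\}$. Put $y_s(n)=1$ if $n=\alpha^i\beta^j\in\mathcal N$ and the run from $(s,i,j)$ is infinite. Put $y_s(n)=0$ in all other cases. The coefficient equations hold for $n\in\mathcal N$, because a run is infinite if and only if the run from the next configuration is. If $n\in\Z\setminus\mathcal N$, then neither $cn$ nor $n/c$ lies in $\mathcal N$, by Lemma \ref{lem:bases}, so both sides are $0$. Clearly $Y_h=0$, and our assumption on the machine gives $Y_{s_0}=x$. This solution, including its auxiliary unknowns, consists of power series.

Thus \eqref{eq:machine} is solvable in $k((x))$, or in $k[[x]]$, if and only if the machine does not halt.
\end{proof}

The solution just constructed has coefficients $0$ and $1$. So for $k=\C$, Theorem \ref{thm:B} also holds for convergent series, and for holomorphic functions on the unit disc.

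\end{document}
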